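# Bounded thermal conductivity in disordered 1D channels having zero Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heat conduction is studied analytically in Ehrenfest gas channels, where noninteracting particles move between two parallel walls lined with right triangles. For independent heights and spacings in sufficiently wide bounded ranges, we prove that the disorder-averaged thermal conductivity is bounded uniformly in the length. For the channels simulated by Li, Wang and Hu, we prove the corresponding bound for an open set of directions, however weak the disorder. The reason is that five consecutive triangles can form an almost perfect mirror for a given direction. The same mirrors show that the conductivity in such a direction almost surely has no positive limit.

---

Whether finite transport coefficients require microscopic chaos is a long-standing question [1]. Li, Wang and Hu (LWH) tested it numerically in a channel with triangular obstacles, whose flat sides make all Lyapunov exponents vanish [2]. They found a divergent conductivity for periodic triangles and a finite one for random heights or positions. Later simulations of polygonal channels found both normal and anomalous transport [3].

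The rigorous results concern other situations. Fick's law holds in tubes with stochastic reflections [4] and in a high-dimensional lattice gas [5]. The random wind-tree model is diffusive in a low-density limit [6], while the periodic one is superdiffusive [7]. We know of no published proof of finite conductivity for a disordered channel of the LWH type. The difficulty is that a particle keeps returning to triangles it has already met.

In this Letter we give such a proof. It uses two known ideas. Nearly periodic orbits and rare narrow passages serve as barriers in proofs of recurrence [8], and the weakest link bounds the conductance of a random chain [9]. The new point is that, for each direction, a *single* equation on the parameters of a few triangles can close the channel completely, although no passage becomes narrow. A leak below $\eta$ therefore has probability at least of order $\eta$, which gives the Fourier rate $1/N$.

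The channel has width $H=1.1$, as in Ref. [2]. It contains $N\ge5$ isosceles right triangles with hypotenuses alternately on the floor and the ceiling. Triangle $i$ has its apex at abscissa $x_i$ and height $h_i<H$. The channel ends a distance $H$ beyond the extreme apexes and has length $L$. An orbit uses only the directions $\pm\theta$, $\pm(\pi/2-\theta)$ and their opposites. We label this class by $s=\tan\theta\in(0,1)$.

Reflection in the walls unfolds the channel to a cylinder, with $y$ taken modulo $2H$. Each triangle becomes a diamond $D_i$ centered at $(x_i,y_i)$, where $y_i=0$ or $H$. Particles move along *flat* lines $u=y-sx$ and *steep* lines $w=sy-x$, and the flux measure is $\cos\theta$ times $du$ or $dw$. Let $G_N(s)\le4H$ be the measure, in $du$ and $dw$, of the lines entering on the left that leave on the right.

Each heat bath re-emits the particles that reach it with speed $\sqrt{2T_\pm}$, uniformly along the end section and with the cosine law in angle. In the stationary state both baths emit at the same rate $j$ per unit flux measure. The heat flux is

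$$J=j\,(T_+-T_-)\,\bar G_N,\qquad \bar G_N=\int_0^{\pi/4}G_N(\tan\theta)\cos\theta\,d\theta .$$

In a rational polygon, for all but countably many directions, every regular orbit is dense in its invariant surface [10]. Applied to the channel with closed ends, this shows that almost every phase point comes from a bath. Its density per unit area and angle is then $j/\sqrt{2T_+}$ or $j/\sqrt{2T_-}$. At mean particle density $n$ and for $T_+>T_-$, the conductivity $\kappa_N=JL/(T_+-T_-)$ thus obeys

$$\frac{n\sqrt{2T_-}}{2\pi}\,L\bar G_N\le\kappa_N\le\frac{n\sqrt{2T_+}}{2\pi}\,L\bar G_N. \tag{1}$$

Below, $\langle\cdot\rangle$ is the disorder average. The positive constants $c,C$ may depend on the law of the disorder, but not on $N$.

***Channel with random heights and spacings***

**Theorem 1.** *There are constants $h_*<H$ and $\Lambda_*<\infty$ with the following property. Let the heights be uniform on $[0.2,h_+]$ and the spacings $x_{i+1}-x_i$ uniform on $[1.5,\Lambda]$, all independent, with $h_*\le h_+<H$ and $\Lambda\ge\Lambda_*$. Then, uniformly in $s\in(0,1)$,*

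$$P\big(NG_N(s)>t\big)\le e^{-ct}\qquad(t>0). \tag{2}$$

*In particular, for all $N$,*

$$\langle\kappa_N\rangle\le Cn\sqrt{T_+},\qquad P\big(\kappa_N>t\,n\sqrt{T_+}\big)\le2e^{-ct}. \tag{3}$$

All passages in this channel have widths bounded below, so the bound does not come from geometric constrictions.

***Channels disordered in height or in position only***

The disordered LWH channels have spacing 2. Either $x_i=2i$ and $h_i=0.6+dR_i$, or $x_i=2i+dR_i$ and $h_i=0.6$. The $R_i$ are independent and uniform on $[-1,1]$, and we take $0<d\le0.4$.

**Theorem 2.**

*(a) For both channels and every $d$, there is $s_0>0$ such that (2) holds uniformly for $0<s<s_0$.*

*(b) For height disorder with $d=0.4$, it also holds uniformly for $0.35\le s\le0.41$ and for $1-s_0<s<1$.*

*(c) Every realization of either channel has $\kappa_N\ge cn\sqrt{T_-}$.*

Part (c) follows from an oblique corridor. A flat line misses $D_i$ if its $u$ differs from $u_i=y_i-sx_i$ by more than $h_i$, modulo $2H$. Here $u_i\equiv i(H-2s)-s(x_i-2i)$. For $|s-H/2|\le1/(40N)$, all lines with $1.05<|u|\le1.1$ therefore miss every triangle. Hence $\bar G_N\ge c/N$, and (1) gives (c). The LWH channels thus have an infinite horizon, and (2) is false for them at $s=0.55$.

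**Corollary.** *Fix any $s$ for which these theorems give (2).*

*(i) Almost surely $\liminf_N (N\ln N)\,G_N(s)=0$. Also $\langle1/G_N(s)\rangle=\infty$.*

*(ii) In the infinite channel, start a particle of unit speed with the Liouville distribution of this class between two neighboring apexes. The mean probability that it moves $m$ cells away within time $\tau$ is at most $C\tau/m^2$.*

Thus the spreading is at most diffusive. In a given sample, however, the conductivity of this class does not converge to a positive number.

***Theoretical analysis***

The remaining statements follow from one estimate.

**(M)** *For each block of five consecutive triangles and each $0<\eta\le4H$, there is an event that depends only on the heights and mutual distances in the block, forces $G_N(s)\le\eta$, and has probability at least $c\eta$.*

Disjoint blocks are independent, so (M) gives $P(G_N>\eta)\le(1-c\eta)^{\lfloor N/5\rfloor}$. This implies (2). Hence $NG_N(s)$ has a uniformly bounded exponential moment, and by convexity so does $N\bar G_N$. With (1) and $L\le CN$, this proves (3).

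For (i), apply the second Borel–Cantelli lemma to block $k$ with $\eta=\delta/(k\ln k)$ and arbitrary $\delta>0$. The infinite mean follows from $P(1/G_N\ge r)\ge c/r$ for large $r$.

For (ii), the mean flux across $m$ consecutive triangles is at most $C/m$. The phase points that begin such a crossing within time $\tau$ have mean volume at most $C\tau/m$. They include all points of the $m$ preceding cells that advance by $2m$ cells within that time. Translation invariance gives the second factor $1/m$.

To prove (M) we use colorings.

**Lemma 1.** *Color the pieces of all orbits 0 or 1, independently of orientation, with color 1 to the left of the block and color 0 to its right. If the lines on which the color changes have total measure $\eta$, called the leak, then $G_N\le\eta$.*

*Proof.* Every crossing orbit changes from 1 to 0. The map to its first such change is one-to-one and preserves the flux measure. ∎

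Call the block $D_{-2},\dots,D_2$, with $D_0$ centered at the origin. We turn the channel upside down if necessary. Spacings exceed heights, so no other triangle reaches between the outer apexes of a block.

For one copy of a diamond, let $\alpha,\beta$ be the values of $u,w$ relative to its center. At any point,

$$u-w=(1-s)(x+y),\qquad u+w=(1+s)(y-x). \tag{4}$$

The reflections are therefore as follows.

| Side | Range | Relation | Lines joined |
|---|---|---|---|
| NW | $sh<\alpha<h$ | $\beta=(1+s)h-\alpha$ | flat on the left, steep on the right |
| SW | $-h<\alpha<sh$ | $\beta=\alpha+(1-s)h$ | flat and steep, both on the left |

The SE and NE sides follow by the half-turn $(\alpha,\beta)\to(-\alpha,-\beta)$, which exchanges left and right.

**Lemma 2.** *Put $e=s(H-h)$ and $k=h-e$. Assume that $k>sH$ and that the diamond does not overlap its neighbors in $x$. A flat line arriving from the left, with $|\alpha|\le H$,*

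- *passes if $|\alpha|>h$;*
- *returns as the flat line $-\alpha-2e$ if $sH<|\alpha+e|<k$ (the **fold**, centered at $-e$);*
- *leaves on the right as the flat line $\alpha-2k$ if $h-2e<\alpha<h$ (the **tunnel**);*
- *returns as a steep line if $|\alpha+e|<sH$ (the **window**).*

*Every steep line from the left arrives at the window. On the right the same holds after the half-turn, with the fold centered at $+e$.*

*Proof.* On successive copies of the diamond, $\beta$ differs by $2sH$. A steep line from the left first meets the copy with $h-2sH<\beta<h$. Since $k>sH$ means $h-2sH>-sh$, it hits the SW side, with $|\alpha+e|<sH$.

The rest of the SW side emits $\beta\in(-sh,h-2sH)$. These lines hit the NW side of the copy below at $\beta+2sH$ and leave as $-\alpha-2e$. They use the part $sh<\alpha<h-2e$ of that side.

The rest of the NW side emits $\beta\in(sh,sh+2e)$. These lines hit the SE side of the copy above at $\beta-2sH$ and leave as $\alpha-2k$. ∎

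***Mirrors at intermediate slopes***

Here three triangles suffice. Assume that Lemma 2 applies to $D_{-1},D_0,D_1$, and that

$$2h_{\pm1}>H+h_0,\qquad\text{equivalently}\qquad k_{\pm1}>(H+k_0)/2. \tag{5}$$

The fold centers facing $D_0$ are

$$m_-=H-sx_{-1}+e_{-1},\qquad m_+=H-sx_1-e_1\pmod{2H}.$$

Suppose that $m_\pm$ are close to $\pm(H-k_0)/2$. Then $q=2m_--k_0$ is close to $-H$.

Between $D_{-1}$ and $D_0$, give color 0 to the steep lines and to the flat lines $q<u<k_0$. Between $D_0$ and $D_1$, give color 1 to the steep lines and to the flat lines $-k_0<u<q+2H$. In each gap the other flat lines get the opposite color. Everything farther left has color 1, and everything farther right has color 0.

No color changes at $D_0$. The passing lines are divided at $u\equiv q$ on both sides, and the tunnel takes $k_0$ to $-k_0$. Each fold, together with its window, has the color of the adjacent steep lines.

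No color changes at $D_{-1}$ either. The 0-arc is centered at $m_-$, covers the window, and by (5) does not extend beyond the fold. At $D_1$ the 1-arc has the same properties, except that its center misses $m_+$ by

$$F=m_+-m_--H+k_0 .$$

The leak is $2|F|$. At $F=0$ the boundary between the colors is a periodic orbit that closes the channel.

For the LWH height disorder with $d=0.4$, take

$$h_{\pm1}=0.95,\qquad h_0=\frac{5.4s-1.1}{1+s}.$$

Then $m_\pm=\pm(H-k_0)/2$ exactly. For $0.35\le s\le0.41$, the inequalities $k_i>sH$ and (5) are strict, and the three diamonds do not overlap in $x$. Since $\partial F/\partial h_1=s$, compactness gives (M) uniformly on this interval.

For Theorem 1, let $s_0\le s\le1-s_0$, where $s_0\le1/2$ is fixed below. Set

$$h_*=H(1-s_0/10),\qquad \Lambda_*=3+2H/s_0 .$$

Restrict $1-h_0/H$ to $[s_0/3,s_0/2]$, $1-h_{\pm1}/H$ to $[s_0/10,s_0/8]$, and both spacings to $[3,\Lambda_*]$. Then $k_i>sH$, and (5) holds with a uniform margin. Given the heights, $m_-$ and $m_+$ are independent, with densities bounded below on the whole circle. This proves (M) uniformly on $[s_0,1-s_0]$.

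***Mirrors near the axis***

Near $s=0$ and $s=1$, orbits make many round trips between two triangles. The following lemma controls the phases they accumulate.

**Lemma 3.** *Let the random parameters $\omega$ of the block have a density bounded below near $\omega^*$. Let $\Delta_j,\lambda_j$, $1\le j\le5$, be affine in $\omega$ and positive at $\omega^*$. Assume that no $\lambda_j$ or $\Delta_j/\lambda_j$ is constant, and that no two $\lambda_j$ are proportional. Put*

$$\varphi_j=\Delta_j/(\epsilon\lambda_j)\bmod1 .$$

*Suppose that, for small $\epsilon$ and for $(\omega,\varphi)$ in a fixed neighborhood of $(\omega^*,\varphi^*)$, there is a coloring with leak at most $2\epsilon|F(\omega,\varphi)|$. Here $F$ is smooth, independent of $\epsilon$, and zero at $(\omega^*,\varphi^*)$. Suppose also that at this point, for one coordinate $\omega_1$,*

$$\sum_j\frac{\partial F}{\partial\varphi_j}\,\frac{\partial(\Delta_j/\lambda_j)}{\partial\omega_1}\ne0. \tag{6}$$

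*Then (M) holds uniformly for $\epsilon<\epsilon_0$, where $\epsilon_0$ does not depend on the density.*

*Proof.* A nontrivial integer combination of the $\Delta_j/\lambda_j$ has a pole, so it is a nonconstant rational function. It maps Lebesgue measure to an absolutely continuous measure. By the Riemann–Lebesgue lemma and Weyl's criterion, $\varphi$ equidistributes on the torus as $\epsilon\to0$, for $\omega$ in any small ball.

Fix a small $\delta$. It follows that the set $A$ of $\omega$ for which $(\omega,\varphi)$ is within $\delta$ of $(\omega^*,\varphi^*)$ has volume bounded below for small $\epsilon$. On $A$ we have $|F|\le C\delta$.

By (6), $dF/d\omega_1$ has a fixed sign and size comparable to $1/\epsilon$. From any point of $A$, a change of $\omega_1$ by at most $C\delta\epsilon$ reaches $F=0$ without leaving the neighborhood. For $\eta\le c\epsilon$, this zero lies in an interval of length $c\eta$ on which the leak is at most $\eta$.

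Cut each line in the $\omega_1$ direction into pieces of length $\epsilon$. Each piece meeting $A$ yields such an interval within itself and its two neighbors. The probability of a leak at most $\eta$ is therefore at least $c\eta/\epsilon$. By monotonicity it is at least $c\min(\eta/\epsilon,1)$ for every $\eta$, which implies (M). ∎

Now put $\epsilon=s$ and take the reference block $h_i=0.6$, $x_i=2i$. Numerical values below refer to this block. The inequalities used are strict and persist nearby.

The *track* $(i,l)$ consists of the flat lines that travel between the right fold of $D_i$ and the left fold of $D_l$. Two folds compose to a translation. One round trip raises $u$ by $\epsilon\lambda$, where

$$\lambda=2(x_l-x_i+2H-h_i-h_l).$$

We describe a track by its lines with $0<u<H$ and give their folded images the same colors. Up to $O(\epsilon)$, three tracks fill the gap between $D_{-1}$ and $D_0$.

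| $j$ | Track | Range of $u$ | $\lambda_j$ |
|---|---|---|---|
| 1 | $(-2,0)$ | $0$ to $H-h_{-1}$ | 10 |
| 2 | $(-1,0)$ | $H-h_{-1}$ to $h_0$ | 6 |
| 3 | $(-1,1)$ | $h_0$ to $H$ | 10 |

Tracks $4=(0,1)$ and $5=(0,2)$ are the counterparts of tracks 2 and 1, described by $u'=-u$. Let $\Delta_j$ be the length of the range of track $j$.

A coloring of period $\epsilon\lambda_j$ is preserved along track $j$. Measuring lengths in units of $\epsilon$, we regard it as a coloring of a circle of length $\lambda_j$, with one arc of each color. Steep lines get color 0 between $D_{-1}$ and $D_0$, and color 1 between $D_0$ and $D_1$. All remaining lines get color 1 to the left of $D_{-1}$ and color 0 to the right of $D_1$. Only the ends of the tracks need checking.

*(a) The walls.* Near $u=0$, track 1 runs into itself. Its two fold centers are antipodal on its circle. Colors are preserved if the arcs are centered on these points and each arc covers a window, of length $2H=2.2$, with the color of the adjacent steep lines. We therefore center its 0-arc on the left fold of $D_0$. Likewise, we center the 1-arc of track 5 on the right fold of $D_0$, and the 0-arc of track 3 on the right fold of $D_{-1}$.

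*(b) The tip of $D_{-1}$.* Consider the interval of length $\lambda_2-2(H-h_{-1})=5$ just below $u=u_{-1}-h_{-1}$. Its lines pass under the tip, but hit $D_{-1}$ after folding at $D_0$. It is thus common to tracks 1 and 2.

The rest of that period of track 1 meets the left fold of $D_{-1}$. The rest of that period of track 2 comes from its tunnel. Both connect to lines of color 1. The 0-arc therefore passes from track 1 to track 2 if it lies inside the common interval. The same holds at $D_1$ for the 1-arc of tracks 5 and 4.

*(c) The tip of $D_0$.* The period of track 2 starting at $u=h_0-2e_0$ consists of the tunnel $V$, of length 1, followed by an interval $I_L$, of length 5, that passes over the tip. In the variable $u'$, track 4 similarly has intervals $V'$ and $I_R$. The tunnel $u'=2k_0-u$ maps $V$ onto $V'$ in reverse order. The fold of $D_{-1}$ maps $u'\in I_R$ to $u=u'+\epsilon|I_L|$. A period of track 3 is thus $I_L$ followed by $I_R$.

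Give color 0 to an initial part of $V$, a final part of $I_L$ and an initial part of $I_R$, of lengths $a_V,a_L,a_R$. Give color 1 to the rest. The 0-arcs of tracks 2, 3 and 4 are then

$$(-a_L,a_V),\qquad(-a_L,a_R),\qquad(-a_V,a_R),$$

measured from the start of $V$, $I_R$ and $I_R$, respectively. Take $a_V=1/2$ and $a_L=a_R=5/2$. The 0-arc of track 2 and the 1-arc of track 4 then have length 3, and both arcs of track 3 have length 5. Since $2.2<3<5$, all length requirements in (a) and (b) hold.

It remains to match the centers. Across track $j$, the position of an arc relative to the end of the track shifts by $\pm\lambda_j\varphi_j$ plus an affine function of $\omega$, modulo $\lambda_j$. Conditions (a) and (b) thus prescribe the centers $o_2,o_3,o_4$ of the three arcs in (c). For example,

$$o_2=-\lambda_1\varphi_1-\lambda_2\varphi_2+\text{(affine in }\omega).$$

Choose $\varphi_1^*$ and $\varphi_5^*$ to put the arcs in the middle of the common intervals in (b). Choose the other phases so that $(o_2,o_3,o_4)=(-1,0,1)$. Near this point set

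$$a_V=|V|/2,\qquad a_L=a_V-2o_2,\qquad a_R=a_V+2o_4 .$$

All conditions are then met, except that $(-a_L,a_R)$ has center $o_2+o_4$ instead of $o_3$. The leak is $2\epsilon|F|$, with $F=o_2+o_4-o_3$.

Lemma 3 applies whether $\omega$ consists of the heights, the positions, or the heights and spacings. Indeed, the $\lambda_j$ involve different pairs of triangles, and no $\Delta_j/\lambda_j$ is constant. Varying $h_{-2}$ or $x_{-2}$ changes only the phase $\varphi_1$, which gives (6). This proves (M) for small $s$, and hence Theorem 2(a).

***Mirrors near the diagonal***

Put $\epsilon=1-s$ and work with the copies of the diamonds in the plane. Call $y-x$ the *level*. Up to $O(\epsilon)$, a diamond blocks the flat and steep lines whose levels are within $h$ of the level of its center.

Let a NE side on $x+y=p^-$ face a SW side on $x+y=p^+$. By (4), a flat line going right returns as a steep line and starts again with $u$ lowered by $\epsilon\lambda$, where $\lambda=p^+-p^-$. These lines again form a track, whose colorings we describe on a circle of length $\lambda$.

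Suppose the descending track meets the top of a third diamond. Let its center satisfy $x+y=p$, and let $u=z$ at its top vertex. The last period of the track is cut into four intervals by

$$z-\epsilon(p-p^-),\quad z-\epsilon h,\quad z,\quad z+\epsilon(p^+-p-h),\quad z+\epsilon(p^+-p).$$

The first interval hits the SW side and the second hits the NW side. The other two pass over the diamond and return with $\beta=u-z+h-\epsilon(p^+-p)$. The third then hits the NE side and the fourth hits the NW side.

Thus the first and third intervals are periods of the left and right *branches* into which the track splits. The other two, the *edges*, have length $h$ in units of $\epsilon$. The NW side joins them by $u+\tilde u=2z+\epsilon(p^+-p-h)$, which is the reflection of the circle about the midpoint of either branch. The bottom of a diamond has the same structure, by the half-turn.

Colors can therefore be preserved at such a junction in two ways:

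- An arc *passes* if it lies inside one branch, while the edges and the other branch have the opposite color.
- An arc *ends* if it covers one branch and equal adjacent parts of the two edges, while the rest has the opposite color.

Take the reference block $x_i=2i$, with $h_0=0.3$ and the other heights $0.8$. For $D_{-2},\dots,D_2$ use the copies centered at

$$(-4,-4.4),\quad(-2,-1.1),\quad(0,0),\quad(2,1.1),\quad(4,2.2).$$

A prime denotes the copy $2H$ lower. Starting at the bottom of $D_{-1}$, five tracks follow one another. Let $\Delta_j$ be the drop in level along track $j$.

| $j$ | Between | Levels | $\lambda_j$ | Lower end |
|---|---|---|---|---|
| 1 | $D_{-2},D_0$ | $0.1$ to $-0.3$ | 7.3 | bottom of $D_0$ |
| 2 | $D_{-2},D_1$ | $-0.3$ to $-0.5$ | 9.9 | top of $D'_{-1}$ |
| 3 | $D'_{-1},D_1$ | $-0.5$ to $-1.7$ | 6.8 | bottom of $D_1$ |
| 4 | $D'_{-1},D_2$ | $-1.7$ to $-1.9$ | 9.9 | top of $D'_0$ |
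| 5 | $D'_0,D_2$ | $-1.9$ to $-2.3$ | 7.3 | top of $D'_1$ |

There are also two short tracks, each with $\lambda=2$. We give color 0 to the one between $D_{-1}$ and $D_0$, at levels $0.3$ to $0.1$. We give color 1 to the one between $D_0$ and $D_1$, at levels $-0.1$ to $-0.3$.

At each level, every other line lies to the left or to the right of all these tracks, and gets color 1 or 0, respectively. These lines meet the listed tracks only as left branches at the ends of $D_{-1}$ and right branches at the ends of $D_1$. There are six junctions to check.

1. At the bottom of $D_{-1}$, let a 0-arc end by covering the short track of color 0 and a length $0.7$ of each edge. This arc of track 1 has length $3.4$.
2. At the bottom of $D_0$, let it pass into track 2. The other branch is the short track of color 1.
3. At the top of $D'_{-1}$, let it pass into track 3. The other branch is on the left and has color 1.
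4. In track 3 the complementary 1-arc has length $6.8-3.4=3.4$. At the bottom of $D_1$, let it pass into track 4. The other branch is on the right and has color 0.
5. At the top of $D'_0$, let it pass into track 5. The other branch is the short track of color 0.
6. At the top of $D'_1$, the left branch is the short track of color 1, and the right branch has color 0. The 1-arc ends there if it is centered on the left branch, since it then covers a length $0.7<0.8$ of each edge.

In steps 2–5 the arc is shorter than the branch that must contain it. We choose $\varphi_1^*,\dots,\varphi_4^*$ successively to put it in the middle of that branch, and $\varphi_5^*$ to center it in step 6. For nearby $(\omega,\varphi)$, colors change only on the edges in step 6. The leak is $2\epsilon|F|$, where the offset of the center is

$$F=\sum_{j=1}^5\lambda_j\varphi_j+\text{(affine in }\omega).$$

The $\lambda_j$ involve different pairs of heights, and no $\Delta_j/\lambda_j$ is constant. The height $h_{-2}$ enters only $\lambda_1$ and $\lambda_2$. For this coordinate the sum in (6) equals $\Delta_1/\lambda_1+\Delta_2/\lambda_2>0$.

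Lemma 3 now gives (M) for $s$ near 1, whether or not the spacings are random. The reference heights lie inside $(0.2,1)$, so this completes Theorem 2(b).

Finally, take $\omega$ to consist of the heights and spacings. The last two constructions give (M) on $(0,s_0)$ and $(1-s_0,1)$, with an $s_0$ that does not depend on $h_+$ or $\Lambda$. With this $s_0$, the first construction covers $[s_0,1-s_0]$. Theorem 1 follows. ∎

In summary, we have proved that a disordered Ehrenfest gas channel, with zero Lyapunov exponents and no arbitrarily narrow passages, has a mean thermal conductivity bounded uniformly in its length. This establishes the finiteness reported numerically in Ref. [2], for wider ranges of disorder, and for open sets of directions in the original channels.

We have not proved Fourier's law with a positive limiting conductivity or a linear temperature profile. Theorem 1 gives no lower bound, and the Corollary shows that the strict law fails in a fixed sample for each direction covered. If the resistances of different mirrors simply added, the conductivity would decay as $1/\ln N$, as in the corresponding random chain [9], but this remains a conjecture. For the original LWH channels, whether the conductivity stays bounded when all directions are included also remains open.

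**References**

[1] C. P. Dettmann and E. G. D. Cohen, J. Stat. Phys. **101**, 775 (2000).

[2] B. Li, L. Wang, and B. Hu, Phys. Rev. Lett. **88**, 223901 (2002).

[3] D. Alonso, A. Ruiz, and I. de Vega, Phys. Rev. E **66**, 066131 (2002); B. Li, G. Casati, and J. Wang, *ibid.* **67**, 021204 (2003); D. P. Sanders and H. Larralde, *ibid.* **73**, 026205 (2006); J. Orchard, F. Frascoli, L. Rondoni, and C. Mejía-Monasterio, arXiv:2405.07179.

[4] F. Comets, S. Popov, G. M. Schütz, and M. Vachkovskaia, arXiv:1004.1206.

[5] R. Lefevere, arXiv:1404.5694.

[6] C. Lutsko and B. Tóth, Ann. Henri Poincaré **22**, 3357 (2021).

[7] V. Delecroix, P. Hubert, and S. Lelièvre, arXiv:1107.1810.

[8] P. Hubert, S. Lelièvre, and S. Troubetzkoy, arXiv:0912.2891; S. Troubetzkoy, arXiv:1004.3455 and arXiv:1005.0292; A. Avila and P. Hubert, Ann. Inst. H. Poincaré C **37**, 1 (2020).

[9] S. Alexander, J. Bernasconi, W. R. Schneider, and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981).

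[10] A. N. Zemlyakov and A. B. Katok, Math. Notes **18**, 760 (1975); H. Masur and S. Tabachnikov, in *Handbook of Dynamical Systems*, Vol. 1A (Elsevier, 2002).
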